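# A sharp fixed point theorem for uniformly Lipschitz actions on L-embedded spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader, Gelander and Monod proved that a group of isometries of an L-embedded Banach space, such as $L^1$, has a fixed point if it has a bounded orbit. We prove the same for every uniformly $k$-Lipschitz group of affine maps with $k<2$. The constant $2$ is optimal, and no amenability or separability is assumed. The fixed point can be chosen in every closed ball containing the orbit. We also extend the existence statement beyond L-embedded spaces, and give applications to renormings, derivations and property (T).

## 1. Background and results

Banach spaces are real; complex spaces are regarded as real ones. A Banach space $V$ is *L-embedded* if $V^{**}=V\oplus_1V_0$ for some subspace $V_0$. Examples are $L^1$ spaces, preduals of von Neumann algebras and reflexive spaces. For a group $G$ of continuous affine bijections $gv=\pi(g)v+b(g)$ of $V$, put
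$$\operatorname{Lip}(G)=\sup_{g\in G}\|\pi(g)\|.$$

### Previous results

Bader, Gelander and Monod [BGM, Theorem A] proved that if $V$ is L-embedded, $\operatorname{Lip}(G)=1$, and $G$ preserves a non-empty bounded set, then $G$ fixes a Chebyshev centre of that set. The closest later results I know are the following.

* Wiśnicki [W, Theorem C], following work of Lau and Zhang [LZ], extended the theorem to norm-distal semigroups of weakly continuous nonexpansive maps that send a bounded set onto itself. The Lipschitz constant is still $1$, so for groups this is the theorem of [BGM].
* Domínguez Benavides and Japón [DJ] proved that a *single* affine map whose iterates are $k$-Lipschitz, with $k<2$, has a fixed point when it acts on a bounded convex subset of $L^1$ that is closed in measure. They also treat other function spaces and preduals of finite von Neumann algebras. Their proof uses Cesàro averages, which have no analogue for non-amenable groups.
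* Druţu and Mackay [DM, §1] note that the method of [BGM] does not extend to uniformly Lipschitz affine actions. They also note that such actions on $\ell^1$ can have bounded orbits and no fixed point.

### New results

Let $V$ be L-embedded. Write $P$ and $Q=I-P$ for the projections of $V^{**}$ onto $V$ and $V_0$, and write $\pi(g)$ also for $\pi(g)^{**}$. Define
$$\gamma(G)=\sup\Big\{\min\big(\|P\pi(g)\xi\|,\ \|Q\pi(g)\xi\|\big):\ g\in G,\ \xi\in V_0,\ \|\xi\|\le1\Big\}.$$
The two norms in the minimum add up to $\|\pi(g)\xi\|$, so
$$\gamma(G)\le \tfrac12\operatorname{Lip}(G).$$
Also, $\gamma(G)=0$ whenever $\pi(G)$ preserves $V_0$.

**Theorem A.** *Let $V$ be an L-embedded Banach space, and let $G$ be a group of affine bijections of $V$ preserving a non-empty bounded set $A$. Suppose that $\operatorname{Lip}(G)<2$ or, more generally, that $\operatorname{Lip}(G)<\infty$ and $\gamma(G)<1$. Then $G$ fixes a point $v\in V$ such that*
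$$\|v-c\|\le\sup_{a\in A}\|a-c\|\qquad\text{for every }c\in V. \tag{1}$$

This contains [BGM, Theorem A], including its location statement. Indeed, if $G$ acts isometrically, the set of Chebyshev centres of $A$ is bounded and invariant, and it is non-empty by [BGM]. Apply Theorem A to that set and take $c\in A$.

For $1\le p<\infty$ and $0<\lambda\le1$, say that $V$ has *property $L(p,\lambda)$* if for every $x\in V^{**}$ there is a point $Px\in V$ with
$$\|Px-v\|^p+\lambda\operatorname{dist}(x,V)^p\le\|x-v\|^p\qquad\text{for all }v\in V. \tag{2}$$
Here $P$ need not be linear. L-embedded spaces have $L(1,1)$.

A Banach lattice has $L(p,1)$ if $\|x+y\|^p\ge\|x\|^p+\|y\|^p$ for all disjoint $x,y$. Such a lattice is a projection band in its bidual, and the bidual satisfies the same inequality [LT, 1.c.4 and 1.f.5], so the band projection satisfies (2). Examples are $L^p(\mu;L^1(\nu))$ and the Lorentz spaces $L^{p,1}$.

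**Theorem B.** *Let $V$ have property $L(p,\lambda)$. Every group $G$ of affine bijections of $V$ with a bounded orbit and $\operatorname{Lip}(G)<(1+\lambda)^{1/p}$ has a fixed point.*

**Theorem C (sharpness).** *Let $\Gamma$ be any countably infinite group.*

1. *$\Gamma$ has uniformly $2$-Lipschitz affine actions on $\ell^1$ and on $L^1[0,1]$ with bounded orbits and no fixed point. Hence both thresholds in Theorem A are optimal.*
2. *For every $\lambda\in(0,1]$, $\Gamma$ has a uniformly $(1+\lambda)$-Lipschitz affine action with bounded orbits and no fixed point on a space with $L(1,\lambda)$. Hence Theorem B is optimal for $p=1$ and every $\lambda$.*

To my knowledge, Theorem A was not previously known for general groups with any Lipschitz bound greater than $1$, even on $\ell^1$. Our results concern groups, and do not contain the statements on non-invertible maps in [W] and [DJ].

Chebyshev centres are not preserved by non-isometric maps, so we work instead with minimal invariant convex sets in $V^{**}$. Sections 2 and 3 treat countable groups on separable spaces, and Section 4 removes these restrictions. Section 5 proves Theorem C, and Section 6 gives applications.

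**Notation.** The formula $gx=\pi(g)x+b(g)$ extends the action to $V^{**}$. The extended maps are affine and weak\* continuous, with the same Lipschitz constants. Put $d(x)=\operatorname{dist}(x,V)$, and let $B^{**}(v,r)$ denote a closed ball of $V^{**}$. If $V$ is L-embedded, then
$$d(x)=\|Qx\|,\qquad \|x-v\|=\|Px-v\|+d(x)\qquad(x\in V^{**},\ v\in V). \tag{3}$$

## 2. A dynamical proposition

This section needs no geometric assumption on $V$.

**Proposition 1.** *Let $V$ be separable, and let $G$ be a countable group of affine bijections with $k=\operatorname{Lip}(G)<\infty$. Let $K\subseteq V^{**}$ be non-empty, convex, weak\* compact and invariant. Suppose that $K\cap V$ contains no fixed point. Then for every $\varepsilon>0$ there are $x\in K$, $u\in V$, $m>0$ and $T\subseteq G$ such that:*

1. *$d(x)\ge m$;*
2. *$m\le d(g^{-1}x)\le\|g^{-1}x-u\|\le(1+\varepsilon)m$ for every $g\in T$;*
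3. *every weak\* compact subset of $V^{**}$ containing $Tu=\{gu:g\in T\}$ contains an entire $G$-orbit.*

Step 1 below is the classical strong proximality of irreducible affine flows [G]. Step 2 is the Baire category argument from proofs of the Ryll-Nardzewski theorem [NA, G].

*Proof.* Topological terms for subsets of $K$ refer to the weak\* topology. By Zorn's lemma, we may assume that $K$ is minimal among non-empty compact convex invariant sets. Let $X$ be the closure of the set of extreme points of $K$. It is a non-empty invariant compact Hausdorff space, and so a Baire space. Fix a countable norm-dense set $D\subseteq V$.

*Step 1. If $U\subseteq X$ is non-empty and relatively open, and $x_1,\dots,x_n\in X$, then some $g\in G$ sends all the $x_i$ into $U$.*

Choose an extreme point $e$ of $K$ in $U$, and put $\bar x=\frac1n\sum_i x_i$. By minimality, the closed convex hull of $G\bar x$ is $K$. By Milman's converse to the Krein–Milman theorem, there is a net with $g_\alpha\bar x\to e$. Passing to a subnet, we may assume $g_\alpha x_i\to y_i\in X$ for each $i$. Then $e=\frac1n\sum_i y_i$, so every $y_i$ equals $e$. Hence eventually all $g_\alpha x_i$ lie in $U$.

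*Step 2. The set $X\cap V$ is meagre in $X$.*

Suppose not, and let $\eta>0$. The countably many closed sets $X\cap B^{**}(u,\eta)$, $u\in D$, cover $X\cap V$. So one of them has non-empty interior in $X$. By Step 1, any two points of $X$ can be moved into that set by a single element of $G$. Applying the inverse element shows that their distance is at most $2k\eta$. Since $\eta$ is arbitrary, $X$ is a single point. This point is fixed and lies in $V$, contrary to the hypothesis.

*Step 3. Choice of $x,u,m,T$.*

For $u\in D$ and rational $m>0$, put
$$E(u,m)=\{y\in X:\ d(y)\ge m,\ \|y-u\|\le(1+\varepsilon)m\}.$$
Each function $\|\cdot-u\|$ is lower semicontinuous, and $d=\inf_{u\in D}\|\cdot-u\|$. So these sets are Borel. They cover $X\setminus V$, and by Step 2 one of them, $E=E(u,m)$, is non-meagre.

Borel sets have the Baire property. Hence there is a non-empty open set $U\subseteq X$ with $U\setminus E$ meagre. Since $G$ is countable, the invariant set
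$$N=\bigcup_{g\in G}g(U\setminus E)$$
is meagre. Choose $x\in E\setminus N$, and put $T=\{g\in G:g^{-1}x\in E\}$. Assertions 1 and 2 hold by construction.

*Step 4. Proof of assertion 3.*

Let $C\supseteq Tu$ be weak\* compact, and let $F\subseteq G$ be finite and non-empty. By Step 1 there is $g\in G$ with $g^{-1}h^{-1}x\in U$ for all $h\in F$. These points lie outside $N$, so they belong to $E$. Thus $hg\in T$ for all $h\in F$, and therefore
$$gu\in\bigcap_{h\in F}h^{-1}C.$$
By compactness, there is a point $z\in\bigcap_{h\in G}h^{-1}C$. Its orbit lies in $C$. ∎

## 3. The separable case

In this section $V$ is separable and non-zero, $G$ is countable, and $k=\operatorname{Lip}(G)\ge1$.

### Proof of Theorem A

Write $\gamma=\gamma(G)<1$ and $R(c)=\sup_{a\in A}\|a-c\|$. The set
$$Z=\{z\in V^{**}:\ \|gz-c\|\le R(c)\text{ for all }g\in G,\ c\in V\}$$
is convex, weak\* compact and invariant, and it contains $A$. The function $\rho(z)=\sup_{g\in G}\|gz\|$ is convex, invariant and weak\* lower semicontinuous. So the set $K$ of minimisers of $\rho$ on $Z$ is non-empty, convex, weak\* compact and invariant.

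It suffices to show that $K\cap V$ contains a fixed point. Suppose it does not. Choose $\varepsilon>0$ with
$$\theta:=k\varepsilon+\gamma(1+\varepsilon)<1,$$
and let $x,u,m,T$ be given by Proposition 1.

Fix $g\in T$, and put $y=g^{-1}x$ and $\xi=Qy$. By (3) and assertion 2,
$$\|\xi\|\le(1+\varepsilon)m,\qquad \|Py-u\|=\|y-u\|-d(y)\le\varepsilon m.$$
We have $x=g(Py)+\pi(g)\xi$ with $g(Py)\in V$. Hence
$$Qx=Q\pi(g)\xi,\qquad Px-gu=\pi(g)(Py-u)+P\pi(g)\xi.$$
The first identity gives
$$\|Q\pi(g)\xi\|=d(x)\ge m>\gamma(1+\varepsilon)m\ge\gamma\|\xi\|.$$
The definition of $\gamma$ therefore forces $\|P\pi(g)\xi\|\le\gamma\|\xi\|$. The second identity now gives
$$\|Px-gu\|\le k\varepsilon m+\gamma(1+\varepsilon)m\le\theta\,d(x).$$

Thus $Tu\subseteq B^{**}(Px,\theta d(x))$. By assertion 3, this ball contains an orbit $Gz$. For all $g\in G$ and $c\in V$, (3) yields
$$\|gz-c\|\le\theta d(x)+\|Px-c\|=\|x-c\|-(1-\theta)d(x).$$
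Since $x\in Z$, this shows that $z\in Z$. Taking $c=0$ gives $\rho(z)<\|x\|\le\rho(x)$. This contradicts $x\in K$. ∎

### Proof of Theorem B

We combine Proposition 1 with an iteration of the kind usual for uniformly Lipschitz maps (compare [DJ]). Suppose that $G$ has no fixed point in $V$. Choose $\varepsilon>0$ with
$$\theta:=\big(k^p(1+\varepsilon)^p-\lambda\big)^{1/p}<1.$$

Suppose that $v\in V$ and that $B^{**}(v,r)$ contains an orbit. Apply Proposition 1 to the weak\* closed convex hull of this orbit, obtaining $x,u,m,T$. Since $\|x-v\|\le r$, we have $d(x)\le r$, and (2) gives $\|Px-v\|\le r$. For $g\in T$,
$$\|x-gu\|\le k\|g^{-1}x-u\|\le k(1+\varepsilon)d(x).$$
By (2), $\|Px-gu\|\le\theta d(x)\le\theta r$. By assertion 3, $B^{**}(Px,\theta r)$ contains an orbit.

Starting from a bounded orbit and iterating, we obtain $v_n\in V$ and $z_n\in V^{**}$ with
$$\|v_{n+1}-v_n\|\le\theta^nr,\qquad Gz_n\subseteq B^{**}(v_n,\theta^nr).$$
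Both sequences converge in norm to the same point of $V$. That point is fixed, because $\|gz_n-z_n\|\le2\theta^nr$ for every $g$. This is a contradiction. ∎

## 4. The general case

Subspaces of L-embedded spaces need not be L-embedded, so the reduction needs an argument.

Call a closed subspace $W\subseteq V$ *saturated* if any finitely many open balls with centres in $W$ that have a common point in $V$ also have a common point in $W$. We identify $W^{**}$ with the weak\* closure of $W$ in $V^{**}$. Then $W^{**}\cap V=W$.

**Lemma 2.** *Let $V$ have $L(p,\lambda)$, and let $W\subseteq V$ be saturated. For every $v\in V$ there is $v'\in W$ with*
$$\|v'-x\|\le\|v-x\|\qquad\text{for all }x\in W^{**}. \tag{4}$$
*Consequently $W$ has $L(p,\lambda)$. If $V$ is L-embedded, then $W^{**}=W\oplus_1(V_0\cap W^{**})$.*

*Proof.* For (4) we may assume $v\notin W$. The set
$$C=\{z\in V^{**}:\ \|z-w\|\le\|v-w\|\text{ for all }w\in W\}$$
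is weak\* compact and contains $v$, so it has elements of minimal norm. If $z$ is one, then (2) gives $Pz\in C$ and $\|Pz\|^p+\lambda d(z)^p\le\|z\|^p$. Hence $d(z)=0$. So every element of minimal norm in $C$ lies in $V$.

Fix such an element $z$. By saturation, the weak\* compact sets
$$W^{**}\cap B^{**}(w,\|z-w\|+\eta)\qquad(w\in W,\ \eta>0)$$
have the finite intersection property. Let $v'$ be a common point. Then $v'\in C$, and taking $w=0$ gives $\|v'\|\le\|z\|$. So $v'$ also has minimal norm in $C$, and therefore $v'\in V\cap W^{**}=W$. This proves (4) for $x\in W$.

Now let $x\in W^{**}$. Goldstine's theorem for the space $W+\mathbb Rv$ gives a net $w_\alpha+t_\alpha v$, with $w_\alpha\in W$, that converges weak\* to $x$ and satisfies
$$\|w_\alpha+t_\alpha v-v\|\le\|x-v\|.$$
Applying a functional that vanishes on $W$ but not at $v$ shows that $t_\alpha\to0$. Thus $w_\alpha\to x$ weak\*, and
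$$\|v'-x\|\le\liminf_\alpha\|v'-w_\alpha\|\le\liminf_\alpha\|v-w_\alpha\|\le\|v-x\|.$$
This proves (4).

By (4), $\operatorname{dist}(x,W)=d(x)$ for $x\in W^{**}$. Hence the map $x\mapsto(Px)'$ satisfies (2) for $W$.

If $V$ is L-embedded, then (3) shows that $Px$ is the unique point of $V$ nearest to $x$. For $x\in W^{**}$, (4) then forces $Px=(Px)'\in W$. This gives the decomposition. ∎

The next lemma is a standard closing-off argument, like the construction of separable locally complemented subspaces in [HM].

**Lemma 3.** *Let $\operatorname{Lip}(G)<\infty$, let $A\subseteq V$ be bounded and invariant, and let $a\in A$. Put $R(c)=\sup_{a'\in A}\|a'-c\|$. There are a countable subgroup $H\le G$ and a separable saturated $H$-invariant subspace $W\ni a$ such that, for every $w\in W$,*
$$\sup_{h\in H}\|hw-w\|=\sup_{g\in G}\|gw-w\|, \tag{5}$$
$$\sup_{c\in W}\big(\|w-c\|-R(c)\big)=\sup_{c\in V}\big(\|w-c\|-R(c)\big). \tag{6}$$

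*Proof.* The right-hand sides are finite, because all orbits are bounded and $\|w-c\|-R(c)\le\|w-a\|$.

Start with $D_0=\mathbb Qa$ and $H_0=\{1\}$. Choose increasing countable $\mathbb Q$-linear subspaces $D_n\subseteq V$ and increasing countable subgroups $H_n\le G$ such that:

* $H_nD_n\subseteq D_{n+1}$;
* for each $w\in D_n$, the right-hand suprema in (5) and (6) are unchanged when restricted to $H_{n+1}$ and $D_{n+1}$ respectively;
* any finitely many open balls with centres in $D_n$ and rational radii that have a common point in $V$ have one in $D_{n+1}$.

Each stage requires adding only countably many elements. Put $H=\bigcup_n H_n$, and let $W$ be the closure of $\bigcup_n D_n$.

Then $W$ is $H$-invariant. Both sides of (5) and (6) are Lipschitz functions of $w$. They agree on $\bigcup_nD_n$, and hence on $W$. Finally, any point of an open ball centred in $W$ lies in a smaller open ball, contained in the first, with rational radius and centre in $\bigcup_nD_n$. So $W$ is saturated. ∎

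**End of the proofs of Theorems A and B.** For Theorem B, let $A$ be a bounded orbit. Take $a,H,W$ as in Lemma 3.

By Lemma 2, the action of $H$ on $W$ satisfies the hypotheses of the relevant theorem. In the L-embedded case this uses that the projections for $W$ are restrictions of $P$ and $Q$, so that $\gamma(H|_W)\le\gamma(G)$. Section 3 gives an $H$-fixed point $v\in W$, and by (5) it is $G$-fixed.

For Theorem A, we apply Section 3 to the set $Ha$. This gives $\|v-c\|\le R(c)$ for all $c\in W$. By (6), the same holds for all $c\in V$. ∎

## 5. Proof of Theorem C

The action below appears in [BGM], and in renormed form in [DM]. The intermediate norms are analogous to the single-map examples in [DJ, §4].

The group $\Gamma$ acts by translations on
$$\Big\{f\in\ell^1(\Gamma):\ \sum_{g\in\Gamma} f(g)=1\Big\}.$$
This action is isometric and has bounded orbits. It has no fixed point because $\Gamma$ is infinite.

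Deleting the coordinate at the identity identifies this affine space with $V=\ell^1(\Gamma\setminus\{1\})$. Let $s$ be the sum functional on $V$. For $0\le t\le1$, put
$$N_t(v)=\|v\|_1+t|s(v)|.$$
The action is isometric for $N_1$. Since $|s(v)|\le\|v\|_1$,
$$N_t\le N_1\le\frac2{1+t}N_t.$$
So the action is uniformly $\frac2{1+t}$-Lipschitz for $N_t$.

Taking $t=0$ proves part 1 for $\ell^1$. For $L^1[0,1]$, repeat the construction with $L^1[0,1]$-valued functions whose sum is a prescribed non-zero vector. The resulting space $\ell^1(\Gamma\setminus\{1\};L^1[0,1])$ is isometric to $L^1[0,1]$. Both actions have $\gamma\le1$.

For part 2, choose $t\in[0,1)$ with $\lambda=\frac{1-t}{1+t}$, so that $\frac2{1+t}=1+\lambda$. The map $v\mapsto(v,ts(v))$ embeds $(V,N_t)$ isometrically in $\ell^1\oplus_1\mathbb R$. Taking second adjoints shows that the bidual norm is $N_t(x)=\|x\|+t|x(s)|$. Let $P,Q$ be the usual projections for $\ell^1$. For $x\in V^{**}$ and $v\in V$,
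$$N_t(x-v)\ge N_t(Px-v)+(1-t)\|Qx\|\ge N_t(Px-v)+\lambda N_t(Qx).$$
Since $N_t(Qx)$ is at least the $N_t$-distance from $x$ to $V$, the space $(V,N_t)$ has $L(1,\lambda)$. ∎

## 6. Applications

### Renormings

**Corollary D.** *Let $Y$ be at Banach–Mazur distance less than $2$ from an L-embedded space. Then every group of affine isometries of $Y$ with a bounded orbit has a fixed point.*

*Proof.* Conjugate by an isomorphism of distortion less than $2$, and apply Theorem A. ∎

By Section 5, the zero-sum hyperplane $\ell^1_0\subset\ell^1$ fails this conclusion and is $2$-isomorphic to $\ell^1$. It is therefore at distance at least $2$ from every L-embedded space, and
$$d_{BM}(\ell^1,\ell^1_0)=2.$$
This value is recorded as unknown in [DM, §1].

### Derivations

The next result follows from [BGM] when $\Gamma$ consists of unitaries, and we use the same cocycle. Here $\Gamma$ may have any finite bound and need not be similar to a unitary group.

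**Corollary E.** *Let $\Gamma$ be a bounded group of invertible elements of a von Neumann algebra $M$, and let $\mathcal A$ be its closed linear span. Every bounded derivation $D:\mathcal A\to M_*$ has the form $D(a)=va-av$, where $v\in M_*$ and $\|v\|\le\sup_{g\in\Gamma}\|D(g)g^{-1}\|$.*

*Proof.* The maps $\varphi\mapsto g\varphi g^{-1}+D(g)g^{-1}$ define a uniformly Lipschitz affine action on $M_*$, and the orbit of $0$ is bounded. The decomposition of $M^*=(M_*)^{**}$ into normal and singular functionals is an $\ell^1$-sum of $M$-bimodules [T, III.2.14]. Hence $\gamma=0$.

Theorem A, with $c=0$ in (1), gives a fixed point $v$ with the stated bound. Then $D(g)=vg-gv$ for $g\in\Gamma$, and this identity extends to $\mathcal A$ by linearity and continuity. ∎

### Similarity and property (T)

Druţu and Mackay [DM, Proposition 2.6] show that a countable Kazhdan group $\Gamma$ has no uniformly $(1+\varepsilon)$-Lipschitz affine action with unbounded orbits on an $L^1$ space, for some $\varepsilon>0$ depending on $\Gamma$. On $\ell^1$, inequality (1) yields an explicit constant independent of the group.

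**Corollary F.** *Every group $G$ of invertible operators on a real space $\ell^1(J)$ with $\sup_{g\in G}\|g\|\le6/5$ is similar to a group of isometries of $\ell^1(J)$. Consequently, every uniformly $6/5$-Lipschitz affine action of a discrete Kazhdan group on $\ell^1(J)$ has a fixed point.*

*Proof.* Put $k=6/5$ and $\delta=k-1/k=11/30$. We may assume $-I\in G$. Write $(g_{ij})$ for the matrix of $g\in G$. Its columns have $\ell^1$-norm at most $k$, and its rows have supremum norm at least $1/k$.

*A nearby isometric representation.* Suppose that two entries $g_{ij},g_{ij'}$ of one row have moduli $a\ge b>0$. The vector $x=g_{ij'}e_j-g_{ij}e_{j'}$ satisfies $(gx)_i=0$. Hence
$$(a+b)/k\le\|gx\|\le b(k-a)+a(k-b).$$
This gives $2ab\le\delta(a+b)\le2\delta a$, so $b\le\delta$. Each row therefore has exactly one entry of modulus greater than $\delta$, and that entry has modulus at least $1/k$. Call it the *pivot* of the row. Let $\sigma(g)$ be the matrix obtained by replacing each pivot by its sign and all other entries by $0$.

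If $g_{ij}$ and $h_{jl}$ are pivots, then
$$|(gh)_{il}-g_{ij}h_{jl}|\le\delta\sum_{n\ne j}|h_{nl}|\le\delta^2.$$
Since $k^{-2}-\delta^2=14/25>\delta$, the entry $(gh)_{il}$ is a pivot with the sign of $g_{ij}h_{jl}$. Thus $\sigma(gh)=\sigma(g)\sigma(h)$. As $\sigma(I)=I$, it follows that $\sigma$ is a representation by signed permutation matrices. Estimating each column gives
$$\|g-\sigma(g)\|\le\max_{1/k\le a\le k}\big(|1-a|+k-a\big)=\frac8{15}=:\eta.$$

*An intertwiner.* Choose a representative $e_j$ of each $\sigma(G)$-orbit in $\{\pm e_i:i\in J\}$, and put $G_j=\{h\in G:\sigma(h)e_j=e_j\}$. Apply Theorem A to the original action of $G_j$ and the bounded set $\{he_j:h\in G_j\}$. This gives a $G_j$-fixed vector $u_j$ satisfying (1).

Let $g\in G$ and put $c=g^{-1}\sigma(g)e_j$. For every $h\in G_j$,
$$\|he_j-c\|\le k\|ghe_j-\sigma(gh)e_j\|\le k\eta.$$
By (1), $\|u_j-c\|\le k\eta$. Therefore
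$$\|gu_j-\sigma(g)e_j\|\le k^2\eta=\frac{96}{125}<1.$$

Define $S(\sigma(g)e_j)=gu_j$. This is well defined because $G_j$ fixes $u_j$, and it respects signs because $-I\in G$. It extends to an operator on $\ell^1(J)$ with $\|S-I\|\le96/125$. So $S$ is invertible, and $S\sigma(g)=gS$ for all $g\in G$.

For the last assertion, conjugate the affine action by the operator $S$ obtained from its linear part. The resulting action is isometric, so it has a fixed point by [BGM, Corollary D]. ∎

I do not claim that $6/5$ is optimal. By Theorem C, the supremum of the constants for which the last assertion holds lies in $[6/5,2]$.
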